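\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\B}{\mathscr B}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Us}{\mathscr U}
\newcommand{\Ds}{\mathscr D}
\newcommand{\SL}{S\!L}
\newcommand{\ve}{\varepsilon}
\newcommand{\Dm}{\Delta^{\mathrm{max}}}
\newcommand{\gin}{\gamma_{1}^{\mathrm{in}}}
\newcommand{\gex}{\gamma_{1}^{\mathrm{ex}}}
\newcommand{\Oex}{\Omega_{\mathrm{ex}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\comp}{\mathrm{comp}}

\title[Acoustic resolvent and resonances: a short proof]
{Resolvent and resonances of a piecewise homogeneous acoustic medium: a short proof}
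\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two main theorems of Mantile and Posilicano on the operator
$A_{v,\rho}=v^{2}\rho\nabla\!\cdot\rho^{-1}\nabla$ in $\RE^{3}$ with piecewise constant $v$ and $\rho$.
The resolvent formula, the Limiting Absorption Principle, the spectrum and the dependence on the
parameters follow from one factorization of their $Q$-function. The analytic expansions of the
resonances of a small inclusion follow, in all four contrast regimes, from one scalar equation.
The boundary is only required to be Lipschitz. We also prove that the resonances found are locally
unique, and we correct four coefficients in the original statement.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the acoustic operator
\begin{equation}\label{A}
A_{v,\rho}:=v^{2}\rho\,\nabla\!\cdot\rho^{-1}\nabla
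\end{equation}
for a homogeneous background with finitely many homogeneous inclusions. The inclusions
$\Omega_{1},\dots,\Omega_{n}\subset\RE^{3}$ are bounded connected Lipschitz domains with disjoint
closures and boundaries $\Gamma_{\ell}$. Their union is $\Omega$, its boundary is $\Gamma$, and
$\Oex:=\RE^{3}\setminus\overline\Omega$ is assumed connected. The speed $v$ and the density $\rho$
equal $1$ in $\Oex$ and take positive constant values $v_{\ell}$, $\rho_{\ell}$ on
$\overline\Omega_{\ell}$. We put $b:=v^{2}\rho$; the remaining notation is collected in Section 2.

Mantile and Posilicano \cite{MP} compare $A_{v,\rho}$ with the free Laplacian by means of the
following operator in $X:=L^{2}(\Omega)\oplus H^{-1/2}(\Gamma)$:
\begin{equation}\label{Q}
Q_{\kappa}:=\begin{bmatrix}v^{2}+(v^{2}-1)\kappa^{2}N_{\kappa}&(v^{2}-1)\kappa^{2}1_{\Omega}\SL_{\kappa}\\
-\widetilde\rho\,\gin N_{\kappa}&1-\widetilde\rho\,\gamma_{1}\SL_{\kappa}\end{bmatrix},
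\qquad \widetilde\rho:=2\,\frac{\rho-1}{\rho+1}\ \text{ on }\Gamma\,.
\end{equation}
Their first main result is \cite[Theorem 1.1]{MP}. We prove it in Sections 3 to 6 in the form below,
where the condition $\alpha>3/2$ at zero energy is relaxed to $\alpha>1$.

\begin{theorem}\label{I}
$i)$ The operator \eqref{A} is self-adjoint in $L^{2}(\RE^{3},b^{-1})$ on the domain
\[
\Ds_{\rho}:=\{u\in H^{1}(\RE^{3}):\ \Dm u\in L^{2}(\RE^{3}),\ \rho^{-1}\gin u=\gex u\}\,,
\]
where it acts as $v^{2}\Dm$. Its spectrum is $(-\infty,0]$ and is purely absolutely continuous.

\smallskip\noindent
$ii)$ If $\kappa\in\CO_{+}$, then $Q_{\kappa}$ has a bounded inverse and
\begin{equation}\label{Krein}
(-A_{v,\rho}-\kappa^{2})^{-1}-R_{\kappa}=
\begin{bmatrix}R_{\kappa}1_{\Omega}^{*}&\SL_{\kappa}\end{bmatrix}Q_{\kappa}^{-1}
\begin{bmatrix}(v^{2}-1)1_{\Omega}\Dm R_{\kappa}\\ \widetilde\rho\,\gamma_{1}R_{\kappa}\end{bmatrix}.
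\end{equation}

\smallskip\noindent
$iii)$ For $\alpha>1/2$, the $\B(L^{2}_{\alpha},L^{2}_{-\alpha})$-valued map
$z\mapsto(-A_{v,\rho}+z)^{-1}$ extends continuously from $\CO_{\pm}$ to
$(\CO_{\pm}\cup\RE)\setminus\{0\}$. For $\alpha>1$, it extends continuously to $\CO_{\pm}\cup\RE$.

\smallskip\noindent
$iv)$ Let $(v_{\ell}(j),\rho_{\ell}(j))\to(v_{\ell},\rho_{\ell})\in(0,+\infty)\times(0,+\infty]$ for
every $\ell$. Then $A_{v(j),\rho(j)}$ tends in norm resolvent sense to the closed operator
$v^{2}\Dm|\Ds_{\rho}$, with the convention $(+\infty)^{-1}=0$.
\end{theorem}

The second result is about resonances. As in \cite{MP}, $\kappa^{2}$ is a \emph{resonance} when
$\ker Q_{\kappa}\neq\{0\}$; we then call $\kappa$ a \emph{resonant frequency}. Take $n=1$ and let
$A(\ve)$ be the operator with the inclusion $y+\ve\Omega$, inside which the parameters are
\[
v^{2}(\ve)=\ve^{p}\big(v_{0}^{2}+v_{1}^{2}\ve+O(\ve^{2})\big)\,,\qquad
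\rho(\ve)=\ve^{q}\big(\rho_{0}+\rho_{1}\ve+O(\ve^{2})\big)\,.
\]
Both functions are real-analytic near $0$, and subscripts now label their Taylor coefficients:
$v_{0},\rho_{0}>0$ are the numbers called $v,\rho$ in \cite{MP}, while $v_{1}^{2}$ and $\rho_{1}$ may
have either sign. The regimes are
\[
\begin{array}{ll}
\text{case 1)}\quad (p,q)=(2,0),\ \rho_{0}=1\,;\qquad\qquad&\text{case 2)}\quad (p,q)=(0,2),\ v_{0}=1\,;\\[3pt]
\text{case 3)}\quad (p,q)=(1,1)\,;&\text{case 4)}\quad (p,q)=(2,1)\,.
\end{array}
\]
Let $\eta:=S_{0}^{-1}1$ be the equilibrium density of $\Omega$. Define the Minnaert frequency
$\omega_{M}>0$ and two further constants by
\[
\omega_{M}^{2}:=\frac{\langle\eta,1\rangle}{|\Omega|}\,,\qquad
\beta:=\frac{1}{|\Omega|}\int_{\Omega}|\nabla h|^{2}\,,\qquad
\kappa_{1}:=\frac12\left(\frac{v_{1}^{2}}{v_{0}^{2}}+\frac{\rho_{1}}{\rho_{0}}
-\frac{\beta\rho_{0}}{\omega_{M}^{2}}\right),
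\]
where $h\in H^{1}(\Omega)$ is the mean-zero solution of $-\Delta h=\omega_{M}^{2}$, $\gin h=-\eta$.

\begin{theorem}\label{II}
For small $\ve>0$, the operator $A(\ve)$ has resonant frequencies
\[
\kappa_{\pm}(\ve)=\pm\kappa_{0}+\kappa_{\pm}^{(1)}\ve+O(\ve^{2})\in\CO_{-}\,,
\]
analytic in $\ve$ near $0$, with the following coefficients.

\smallskip\noindent
case 1) For each simple eigenvalue $\lambda>0$ of $N_{0}$, with real normalized eigenfunction $e_{\lambda}$,
\[
\kappa_{0}=\frac{v_{0}}{\lambda^{1/2}}\,,\quad
\kappa_{\pm}^{(1)}=\pm\left(\frac{v_{1}^{2}}{2v_{0}\lambda^{1/2}}
-\frac{\rho_{1}v_{0}\lambda^{1/2}}{2}\,\langle\gin e_{\lambda},e_{\lambda}\rangle\right)
-\frac{i\,v_{0}^{2}}{8\pi\lambda^{2}}\left(\int_{\Omega}e_{\lambda}\right)^{2}.
\]
case 2)
\[
\kappa_{0}=\rho_{0}^{1/2}\omega_{M}\,,\qquad
\kappa_{\pm}^{(1)}=\pm\frac{\kappa_{0}}2\left(v_{1}^{2}+\frac{\rho_{1}}{\rho_{0}}\right)
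-i\,\frac{|\Omega|}{8\pi}\,\rho_{0}\,\omega_{M}^{4}\,.
\]
case 3)
\[
\kappa_{0}=v_{0}\rho_{0}^{1/2}\omega_{M}\,,\qquad
\kappa_{\pm}^{(1)}=\pm\kappa_{0}\kappa_{1}-i\,\frac{|\Omega|}{8\pi}\,v_{0}^{2}\rho_{0}\,\omega_{M}^{4}\,.
\]
case 4) For each simple Neumann eigenvalue $\nu>0$ of $-\Delta$ in $\Omega$, with real normalized
eigenfunction $u_{\nu}$ and $\phi_{\nu}:=S_{0}^{-1}\gamma_{0}(\nu^{-1}-N_{0})u_{\nu}$,
\[
\kappa_{0}=v_{0}\nu^{1/2}\,,\qquad
\kappa_{\pm}^{(1)}=\pm\frac{\nu^{1/2}}2\left(\rho_{0}v_{0}\,\langle\phi_{\nu},u_{\nu}\rangle
+\frac{v_{1}^{2}}{v_{0}}\right).
\]
In case 4 there is a further pair of resonant frequencies in $\CO_{-}$, analytic in $\ve^{1/2}$:
\begin{equation}\label{zero}
\kappa_{\pm}=\pm v_{0}\rho_{0}^{1/2}\omega_{M}(1+\kappa_{1}\ve)\,\ve^{1/2}
-i\,\frac{|\Omega|}{8\pi}\,v_{0}^{2}\rho_{0}\,\omega_{M}^{4}\,\ve^{2}+O(\ve^{5/2})\,.
\end{equation}
Each pair is unique: a resonant frequency $\kappa(\ve)$ whose square has the same limit as
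$\kappa_{\pm}^{2}$ equals $\kappa_{+}$ or $\kappa_{-}$ for all small $\ve$. In cases 2 and 3 it
suffices that $\kappa(\ve)$ be bounded.
\end{theorem}

This is \cite[Theorem 1.2]{MP} without the hypothesis $\Gamma\in\mathcal C^{1,\alpha}$, with uniqueness
added, and with four coefficients corrected. The statement printed there omits the term in $\rho_{1}$
in case 2, so that its formula holds for $\rho_{1}=0$. It omits the factor $v_{0}$ in $\kappa_{0}$ in
case 3, although that factor appears in \cite[Section 9.3]{MP}. It has the opposite sign in front of
$v_{1}^{2}$ in case 4. Finally, it omits the factor $v_{0}$ in the leading term of \eqref{zero}. By
uniqueness, these changes are necessary; Remark \ref{ball} checks them on the ball.

In \cite{MP}, Theorem \ref{I} is derived from an abstract theory of singular perturbations, the
location of the spectrum of the Neumann--Poincar\'e operator and an abstract limiting absorption
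theorem. Theorem \ref{II} is obtained from four separate implicit function arguments in Banach spaces,
each requiring the inversion of a block operator, and from a Lyapunov--Schmidt reduction. None of these
steps is needed here, and no result of \cite{MP} is used. We rely on two observations. First,
$Q_{\kappa}\xi$ is the residual left in the transmission problem by the potential with source $\xi$
(Lemma \ref{factor}), so that the Lax--Milgram lemma inverts $Q_{\kappa}$. Second, once the interior and
exterior wave numbers are treated as independent, no regime is singular. Each one is a regular
perturbation of a simple eigenvalue of the same Robin problem, and only the scalar equation
\eqref{scalar} remains to be solved.

The ingredients have a history. Volume and surface potentials for discontinuous acoustic media go back
at least to Werner \cite{Werner}; for their Fredholm theory on Lipschitz domains, see Costabel
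\cite{Costabel}. Reaching the real axis through the Fredholm alternative and Rellich's theorem is
classical, as is the description of resonances by outgoing solutions \cite{CK,DZ}. The Minnaert
resonance was analyzed for general shapes in \cite{AFGLZ} and identified as a pole of the resolvent in
\cite{LS1}. Case 1 with $\rho=1$ was treated in \cite{MP2}, and the fact that $N_{0}$ inverts a
Laplacian with a nonlocal boundary condition can be found in \cite{KS}.

The closest precedents for Section 8 are due to Feppon and Ammari \cite{FA1,FA2}. For subwavelength
resonators, they obtain analyticity in the square root of the contrast from the implicit function
theorem, and they use the exterior Dirichlet-to-Neumann map to pose a variational problem in the
inclusion. We borrow both ideas. At fixed wave speeds, resonances near Neumann eigenvalues were found by
Li and Sini \cite{LS2}, who combine a Lippmann--Schwinger system with a variational analysis. They were
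studied further in \cite{ALLSU} through a pole-pencil decomposition and a Lyapunov--Schmidt reduction.
Those two papers allow multiple eigenvalues, which neither \cite{MP} nor the present paper considers.
What we add is the common treatment of all the regimes of Theorem \ref{II}, with existence, uniqueness,
analyticity and the coefficients coming from one argument.

\section{Notation and classical facts}
For Sobolev spaces and traces on Lipschitz domains we follow \cite{McLean}.

\medskip\noindent$\bullet$ $\CO_{\pm}$ are the open upper and lower half-planes, $\B(Y,Z)$ is the space
of bounded operators with the norm topology, and
$L^{2}_{\alpha}:=L^{2}(\RE^{3},(1+|x|^{2})^{\alpha}dx)$. We fix an open ball $D\supset\overline\Omega$.

\medskip\noindent$\bullet$ $1_{\Omega}$ is restriction to $\Omega$, $1_{\Omega}^{*}$ is extension by
zero, and $\gamma_{0}$ is the trace onto $H^{1/2}(\Gamma)$. The pairing $\langle\cdot,\cdot\rangle$ of
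$H^{-1/2}(\Gamma)$ with $H^{1/2}(\Gamma)$ is \emph{bilinear}. We omit $\gamma_{0}$ inside pairings and
in the argument of boundary operators.

\medskip\noindent$\bullet$ $\iota:X\to H^{-1}_{\comp}(\RE^{3})$ is the injective map
$\iota(f\oplus\phi):=1_{\Omega}^{*}f+\gamma_{0}^{*}\phi$.

\medskip\noindent$\bullet$ $\Dm u$ is the distributional Laplacian of $u$ in $\RE^{3}\setminus\Gamma$, and
$\Hs:=\{u\in H^{1}(\RE^{3}):\Dm u\in L^{2}(\RE^{3})\}$. The space $\Hs_{\loc}$ is defined likewise, with
square integrability on bounded sets only.

\medskip\noindent$\bullet$ $\gin,\gex:\Hs_{\loc}\to H^{-1/2}(\Gamma)$ are the one-sided derivatives along
the normal pointing out of $\Omega$, and $\gamma_{1}:=\frac12(\gin+\gex)$. They are continuous. If $a=1$
in $\Oex$ and $a$ is constant on each $\overline\Omega_{\ell}$, Green's identity reads
\begin{equation}\label{Green}
\int a\,\nabla u\cdot\nabla\varphi=-\int a\,(\Dm u)\,\varphi+\langle a\,\gin u-\gex u,\varphi\rangle\,.
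\end{equation}
It holds for $u\in\Hs$, $\varphi\in H^{1}(\RE^{3})$, and for $u\in\Hs_{\loc}$,
$\varphi\in H^{1}_{\comp}(\RE^{3})$.

\medskip\noindent$\bullet$ $R_{\kappa}$, $\kappa\in\CO$, is convolution with $e^{i\kappa|x|}/(4\pi|x|)$.
We set $N_{\kappa}:=1_{\Omega}R_{\kappa}1_{\Omega}^{*}$, $\SL_{\kappa}:=R_{\kappa}\gamma_{0}^{*}$ and
$S_{\kappa}:=\gamma_{0}\SL_{\kappa}$.

\medskip
Besides textbook functional analysis and interior regularity for $\Delta$, we use four facts about the
free Laplacian.

\medskip\noindent(F1) For every compactly supported distribution $F$,
$(-\Delta-\kappa^{2})R_{\kappa}F=F=R_{\kappa}(-\Delta-\kappa^{2})F$. For $s=-1,0$, the family
$R_{\kappa}:H^{s}_{\comp}\to H^{s+2}_{\loc}$ is entire, and for $\kappa\in\CO_{+}$ it inverts
$-\Delta-\kappa^{2}:H^{s+2}(\RE^{3})\to H^{s}(\RE^{3})$. See \cite[Section 3.1]{DZ}; the case $s=-1$
follows from $s=0$ because $R_{\kappa}$ commutes with derivatives.

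\medskip\noindent(F2) $S_{0}:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is real, symmetric and coercive, hence
invertible \cite[Chapter 8]{McLean}. In particular $\langle\eta,1\rangle>0$.

\medskip\noindent(F3) (Rellich; see \cite[Chapter 2]{CK}.) Let $\kappa\in\RE\setminus\{0\}$ and
$u=R_{\kappa}F$, with $F$ supported in $\{|x|<t\}$. If $\int_{|x|=t}\overline u\,\partial_{|x|}u$ is
real, then $u=0$ for $|x|>t$.

\medskip\noindent(F4) The map $\kappa\mapsto R_{\kappa}\in\B(L^{2}_{\alpha},L^{2}_{-\alpha})$ is
continuous on $\overline{\CO_{+}}\setminus\{0\}$ if $\alpha>1/2$ \cite[Theorem 4.1]{Agmon}. If
$\alpha>1$, it is continuous on $\overline{\CO_{+}}$. The latter follows by dominated convergence in
Hilbert--Schmidt norm, since $(1+|x|^{2})^{-\alpha}|x-y|^{-2}(1+|y|^{2})^{-\alpha}$ is integrable by the
Hardy--Littlewood--Sobolev inequality.

\section{Self-adjointness}
In Sections 3, 4 and 6 we allow $\rho_{\ell}=+\infty$, in which case $\rho^{-1}=0$ and
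$\widetilde\rho=2$ on $\Gamma_{\ell}$. For all values of the parameters we write
$A_{v,\rho}:=v^{2}\Dm|\Ds_{\rho}$; Theorem \ref{sa} shows that this agrees with \eqref{A}.

\begin{lemma}\label{LM}
Let $\kappa\in\CO_{+}$, $g\in L^{2}(\RE^{3})$ and $\psi\in H^{-1/2}(\Gamma)$. Exactly one $u\in\Hs$
satisfies
\[
(-v^{2}\Dm-\kappa^{2})u=g\,,\qquad\rho^{-1}\gin u-\gex u=\psi\,.
\]
\end{lemma}
\begin{proof}
Let $\rho$ be finite. By \eqref{Green}, the problem is equivalent to finding $u\in H^{1}(\RE^{3})$ with
\[
\int\big(\rho^{-1}\nabla u\cdot\nabla\overline\varphi-\kappa^{2}b^{-1}u\,\overline\varphi\big)
=\int b^{-1}g\,\overline\varphi+\langle\psi,\overline\varphi\rangle
\qquad\text{for all }\varphi\in H^{1}(\RE^{3})\,.
\]
For $\varphi=u$, the left side multiplied by $-\overline\kappa$ has imaginary part
\[
\operatorname{Im}\kappa\int\big(\rho^{-1}|\nabla u|^{2}+|\kappa|^{2}b^{-1}|u|^{2}\big)\,,
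\]
so the Lax--Milgram lemma applies. In general, let $\Omega'$ be the union of the inclusions with
$\rho_{\ell}=+\infty$. The condition on $\partial\Omega'$ involves only $\gex u$, so the same weak
problem, posed in $H^{1}(\RE^{3}\setminus\overline{\Omega'})$, determines $u$ outside $\Omega'$. Inside
$\Omega'$ there remains a Dirichlet problem, which is uniquely solvable because
$\kappa^{2}\notin[0,+\infty)$.
\end{proof}

\begin{theorem}\label{sa}
Let $\rho$ be finite. Then $\Ds_{\rho}=\{u\in H^{1}(\RE^{3}):\nabla\!\cdot\rho^{-1}\nabla u\in L^{2}(\RE^{3})\}$,
formula \eqref{A} holds on $\Ds_{\rho}$, and $A_{v,\rho}$ is self-adjoint and nonpositive in
$L^{2}(\RE^{3},b^{-1})$.
\end{theorem}
\begin{proof}
Both sets lie in $\Hs$. For $u\in\Hs$, \eqref{Green} says that
\[
\nabla\!\cdot\rho^{-1}\nabla u=\rho^{-1}\Dm u-\gamma_{0}^{*}(\rho^{-1}\gin u-\gex u)\,,
\]
and this is in $L^{2}$ exactly when the last term vanishes. On $\Ds_{\rho}$ we thus have
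$-\int b^{-1}(A_{v,\rho}u)\overline\varphi=\int\rho^{-1}\nabla u\cdot\nabla\overline\varphi$, so
$A_{v,\rho}$ is symmetric and nonpositive. By Lemma \ref{LM}, $A_{v,\rho}\pm i$ are onto.
\end{proof}

\section{The resolvent formula}
For $\kappa\in\CO$, let $\Us_{\kappa}$ be the space of \emph{outgoing} functions. These are the
$u\in\Hs_{\loc}$ which solve $(\Delta+\kappa^{2})u=0$ in $\Oex$ and which coincide, outside a bounded
set, with $R_{\kappa}F$ for some compactly supported distribution $F$. Put
$G_{\kappa}:=R_{\kappa}\iota=\begin{bmatrix}R_{\kappa}1_{\Omega}^{*}&\SL_{\kappa}\end{bmatrix}$, and define
$J_{\kappa},B:\Hs_{\loc}\to X$ by
\[
J_{\kappa}u:=1_{\Omega}(-\Dm-\kappa^{2})u\oplus(\gin u-\gex u)\,,\qquad
Bu:=(v^{2}-1)1_{\Omega}\Dm u\oplus\widetilde\rho\,\gamma_{1}u\,.
\]
Their difference $T_{\kappa}:=J_{\kappa}-B$ is the residual of the transmission problem:
\begin{equation}\label{T}
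T_{\kappa}u=1_{\Omega}(-v^{2}\Dm-\kappa^{2})u\oplus\frac{2}{1+\rho^{-1}}\,(\rho^{-1}\gin u-\gex u)\,.
\end{equation}

\begin{lemma}\label{factor}
For every $\kappa\in\CO$, the map $G_{\kappa}:X\to\Us_{\kappa}$ is a bijection with inverse $J_{\kappa}$, and
\begin{equation}\label{QTG}
Q_{\kappa}=1-BG_{\kappa}=T_{\kappa}G_{\kappa}\,.
\end{equation}
If $\kappa\in\CO_{+}$, then $\Us_{\kappa}=\{u\in\Hs:(\Delta+\kappa^{2})u=0\text{ in }\Oex\}$.
\end{lemma}
\begin{proof}
If $u\in\Hs_{\loc}$ solves $(\Delta+\kappa^{2})u=0$ in $\Oex$, then \eqref{Green} with $a=1$ gives
\[
(-\Delta-\kappa^{2})u=\iota J_{\kappa}u\quad\text{in }\RE^{3}\,.
\]
By (F1), $u=G_{\kappa}\xi$ lies in $H^{1}_{\loc}$ and solves $(-\Delta-\kappa^{2})u=\iota\xi$. Hence
$u\in\Us_{\kappa}$ and $J_{\kappa}u=\xi$. Conversely, every $u\in\Us_{\kappa}$ satisfies
$u=R_{\kappa}(-\Delta-\kappa^{2})u$, because $R_{\kappa}F$ and the compactly supported distribution
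$u-R_{\kappa}F$ both do. Thus $u=G_{\kappa}J_{\kappa}u$. If $\kappa\in\CO_{+}$, then
$u=R_{\kappa}(-\Delta-\kappa^{2})u$ for all $u\in H^{1}(\RE^{3})$, and $G_{\kappa}$ maps into $\Hs$; this
gives the last assertion. Finally,
\begin{equation}\label{DG}
\Dm G_{\kappa}(f\oplus\phi)=-1_{\Omega}^{*}f-\kappa^{2}G_{\kappa}(f\oplus\phi)\,,
\end{equation}
and $\gamma_{1}=\gin$ on $H^{2}_{\loc}$. So $1-BG_{\kappa}$ is the matrix \eqref{Q}, and it equals
$T_{\kappa}G_{\kappa}$ since $J_{\kappa}G_{\kappa}=1$.
\end{proof}

By (F1) and \eqref{DG}, the family $G_{\kappa}:X\to\Hs_{\loc}$ is entire. Hence so is $Q_{\kappa}\in\B(X,X)$.

\begin{theorem}\label{RD}
For $\kappa\in\CO_{+}$, the operator $Q_{\kappa}$ has a bounded inverse and \eqref{Krein} holds, that is,
\begin{equation}\label{res}
(-A_{v,\rho}-\kappa^{2})^{-1}=R_{\kappa}+G_{\kappa}Q_{\kappa}^{-1}BR_{\kappa}\,.
\end{equation}
\end{theorem}
\begin{proof}
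Lemma \ref{LM}, with $g=0$ in $\Oex$, says that $T_{\kappa}:\Us_{\kappa}\to X$ is bijective. By
\eqref{QTG}, so is $Q_{\kappa}$. Given $g\in L^{2}(\RE^{3})$, put
$u:=R_{\kappa}g+G_{\kappa}Q_{\kappa}^{-1}BR_{\kappa}g\in\Hs$. Then $(-\Delta-\kappa^{2})u=g$ in $\Oex$, and
\[
T_{\kappa}u=T_{\kappa}R_{\kappa}g+BR_{\kappa}g=J_{\kappa}R_{\kappa}g=1_{\Omega}g\oplus0\,.
\]
By \eqref{T}, $u\in\Ds_{\rho}$ and $(-A_{v,\rho}-\kappa^{2})u=g$. By Lemma \ref{LM}, there is no other solution.
\end{proof}

\section{The spectrum}
In this section $\rho$ is finite.

\begin{lemma}\label{real}
$Q_{\kappa}$ is Fredholm of index zero for all $\kappa\in\CO$, and invertible for
$\kappa\in\overline{\CO_{+}}$.
\end{lemma}
\begin{proof}
We have $-\Delta(G_{\kappa}-G_{i})=\kappa^{2}G_{\kappa}+G_{i}$, which maps $X$ continuously into
$H^{1}_{\loc}$. By interior regularity, $G_{\kappa}-G_{i}$ is bounded into $H^{3}(D)$, hence compact into
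$H^{2}(D)$. Since $B$ is bounded on $H^{2}(D)$, the operator $Q_{\kappa}$ is a compact perturbation of the
invertible operator $Q_{i}$.

It remains to prove injectivity for real $\kappa$. Let $Q_{\kappa}\xi=0$ and $u:=G_{\kappa}\xi$. Then
$T_{\kappa}u=0$, and Green's identity in a large ball gives
\[
\int_{|x|<t}\big(\rho^{-1}|\nabla u|^{2}-\kappa^{2}b^{-1}|u|^{2}\big)
=\int_{|x|=t}\overline u\,\partial_{|x|}u\,.
\]
If $\kappa=0$, then $u=O(|x|^{-1})$ and $\nabla u=O(|x|^{-2})$. Letting $t\to\infty$ gives $\nabla u=0$,
so $u=0$. If $\kappa\neq0$, then $u$ vanishes near infinity by (F3), hence in the connected set $\Oex$ by
analyticity. Therefore $\gamma_{0}u=0$ and $\gin u=\rho\,\gex u=0$. The extension by zero of
$u|\Omega_{\ell}$ is then a compactly supported solution of $(\Delta+\kappa^{2}/v_{\ell}^{2})w=0$ in
$\RE^{3}$, and it vanishes by (F1). In both cases $\xi=J_{\kappa}u=0$.
\end{proof}

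\begin{theorem}[Limiting Absorption Principle]\label{LAP}
Assertion $iii)$ of Theorem \ref{I} holds.
\end{theorem}
\begin{proof}
Let $\Sigma:=\overline{\CO_{+}}$ if $\alpha>1$, and $\Sigma:=\overline{\CO_{+}}\setminus\{0\}$ if
$1/2<\alpha\le1$. By (F4), the equation $-\Delta R_{\kappa}=1+\kappa^{2}R_{\kappa}$ and interior regularity,
$R_{\kappa}$ is continuous on $\Sigma$ with values in $\B(L^{2}_{\alpha},H^{2}(D))$. Hence
$BR_{\kappa}\in\B(L^{2}_{\alpha},X)$ is continuous on $\Sigma$. So is $G_{\kappa}\in\B(X,L^{2}_{-\alpha})$,
being the transpose of $g\mapsto1_{\Omega}R_{\kappa}g\oplus\gamma_{0}R_{\kappa}g$. So is $Q_{\kappa}^{-1}$, by
Lemma \ref{real}. The right side of \eqref{res} is therefore continuous on $\Sigma$ in
$\B(L^{2}_{\alpha},L^{2}_{-\alpha})$. To conclude, note that $z=-\kappa^{2}$ maps the quadrant
$\{\operatorname{Im}\kappa\ge0,\ \mp\operatorname{Re}\kappa\ge0\}$ homeomorphically onto $\CO_{\pm}\cup\RE$.
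\end{proof}

\begin{corollary}
The spectrum of $A_{v,\rho}$ is $(-\infty,0]$ and is purely absolutely continuous.
\end{corollary}
\begin{proof}
Fix $\alpha>1$. By Stone's formula and Theorem \ref{LAP}, the spectral measure of each
$g\in L^{2}_{\alpha}$ has a continuous density on $\RE$. Such $g$ are dense and the absolutely continuous
subspace is closed, so that subspace is the whole space. Every point of $(-\infty,0]$ has a Weyl sequence for
$\Delta$ in $\mathcal C^{\infty}_{\comp}(\RE^{3})$. Translating its terms into $\Oex$ gives a Weyl
sequence for $A_{v,\rho}$. There is no other spectrum, since $A_{v,\rho}\le0$.
\end{proof}

\section{Dependence on the parameters}
\begin{theorem}
For $(v_{\ell},\rho_{\ell})\in(0,+\infty)\times(0,+\infty]$, the operator $A_{v,\rho}$ is closed. For each
$\kappa\in\CO_{+}$, the resolvent $(-A_{v,\rho}-\kappa^{2})^{-1}$ is norm continuous in these parameters.
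\end{theorem}
\begin{proof}
Theorem \ref{RD} covers all these values and provides a bounded resolvent, so $A_{v,\rho}$ is closed. In
\eqref{res} the parameters enter only through $B$ and $Q_{\kappa}=1-BG_{\kappa}$. Both are affine in the
numbers $v_{\ell}^{2}$ and $\widetilde\rho\,|\Gamma_{\ell}$, which are continuous functions of
$(v_{\ell},\rho_{\ell})$. Inversion is norm continuous on the set of invertible operators.
\end{proof}
This completes the proof of Theorem \ref{I}.

\section{Resonances and outgoing solutions}
From here on $\rho$ is finite. Lemmata \ref{factor} and \ref{real}, together with \eqref{T}, give at once
the following description.

\begin{lemma}\label{states}
A number $\kappa$ is a resonant frequency if and only if some nonzero $u\in\Us_{\kappa}$ satisfies
$-v^{2}\Delta u=\kappa^{2}u$ in $\Omega$ and $\gin u=\rho\,\gex u$. All resonant frequencies lie in $\CO_{-}$.
\end{lemma}

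\begin{remark}
Although this is not needed below, the resonant frequencies are exactly the poles of the continued
resolvent. By Lemma \ref{real} and the analytic Fredholm theorem, the right side of \eqref{res} is a
meromorphic family $\widetilde R_{\kappa}:L^{2}_{\comp}\to L^{2}_{\loc}$, regular wherever $Q_{\kappa}$ is
injective. Conversely, let $Q_{\kappa_{\circ}}\xi=0$ with $\xi\neq0$. Take
$\chi\in\mathcal C^{\infty}_{\comp}$ equal to $1$ near $\overline\Omega$, and put
$u_{\kappa}:=\chi G_{\kappa_{\circ}}\xi+(1-\chi)G_{\kappa}\xi$. Then
$g_{\kappa}:=(-v^{2}\Dm-\kappa^{2})u_{\kappa}$ is entire, is supported in $\operatorname{supp}\chi$, and
vanishes at $\kappa_{\circ}$. The identity $u_{\kappa}=\widetilde R_{\kappa}g_{\kappa}$ continues from
$\CO_{+}$, and $u_{\kappa_{\circ}}\neq0$. So $\kappa_{\circ}$ is a pole.
\end{remark}

\section{The $\ve$-dependent problem}
Let $n=1$. The substitution $x\mapsto y+\ve x$ turns outgoing functions for $y+\ve\Omega$ and $\kappa$
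into outgoing functions for $\Omega$ and $\ve\kappa$. By Lemma \ref{states}, $\kappa$ is therefore a
resonant frequency of $A(\ve)$ if and only if the problem
\begin{equation}\label{P}
u\in\Us_{k}\,,\qquad-\Delta u=\mu u\ \text{ in }\Omega\,,\qquad\gin u=r\,\gex u
\end{equation}
has a nonzero solution for
\begin{equation}\label{link}
k=\ve\kappa\,,\qquad r=\rho(\ve)\,,\qquad\mu=k^{2}/v^{2}(\ve)\,.
\end{equation}
We first regard $k$, $r$ and $\mu$ as independent complex numbers, with $k$ small. By (F2), $S_{k}$ is
then invertible, and the exterior Dirichlet-to-Neumann map
\[
\Lambda_{k}:=-\gex\SL_{k}S_{k}^{-1}\in\B(H^{1/2}(\Gamma),H^{-1/2}(\Gamma))
\]
is analytic in $k$.

\begin{lemma}\label{DtN}
$i)$ Restriction to $\Omega$ is a bijection from the solutions of \eqref{P} onto the solutions
$w\in H^{1}(\Omega)$ of the Robin problem
\begin{equation}\label{Robin}
\int_{\Omega}\nabla w\cdot\nabla\varphi+r\langle\Lambda_{k}w,\varphi\rangle=\mu\int_{\Omega}w\,\varphi
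\qquad\text{for all }\varphi\in H^{1}(\Omega)\,.
\end{equation}
The corresponding solutions satisfy $\gex u=-\Lambda_{k}w$.

\smallskip\noindent
$ii)$ $\Lambda_{0}$ is real, symmetric and nonnegative, $\Lambda_{0}1=\eta$, and
\begin{equation}\label{Lk}
\Lambda_{k}=\Lambda_{0}-\frac{ik}{4\pi}\,\langle\eta,\cdot\,\rangle\,\eta+O(|k|^{2})\,.
\end{equation}
\end{lemma}
\begin{proof}
$i)$ Any $w\in H^{1}(\Omega)$ with $\Delta w\in L^{2}(\Omega)$ extends to some $u\in\Us_{k}$: take
$u:=\SL_{k}S_{k}^{-1}\gamma_{0}w$ in $\Oex$. The extension is unique. Indeed, if $u\in\Us_{k}$ vanishes in
$\Omega$, then $u=\SL_{k}\phi$ by Lemma \ref{factor}, and $S_{k}\phi=\gamma_{0}u=0$ forces $\phi=0$. Hence
$\gex u=-\Lambda_{k}w$, and \eqref{P} becomes $-\Delta w=\mu w$, $\gin w+r\Lambda_{k}w=0$. Its weak form
is \eqref{Robin}.

$ii)$ With $U_{j}:=\SL_{0}S_{0}^{-1}\varphi_{j}$, Green's identity in $\Oex$ gives
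$\langle\Lambda_{0}\varphi_{1},\varphi_{2}\rangle=\int_{\Oex}\nabla U_{1}\cdot\nabla U_{2}$, which proves
the first assertion. In $\Omega$ the function $\SL_{0}\eta$ is harmonic with trace $1$, so it equals $1$.
By Lemma \ref{factor}, $\eta=(\gin-\gex)\SL_{0}\eta=-\gex\SL_{0}\eta=\Lambda_{0}1$.

Differentiating the kernel shows that, at $k=0$, $\partial_{k}\SL_{k}\phi$ is the constant function
$\frac{i}{4\pi}\langle\phi,1\rangle$. Thus, at $k=0$, we have $\partial_{k}\gex\SL_{k}=0$ and
\[
\partial_{k}S_{k}^{-1}=-S_{0}^{-1}(\partial_{k}S_{k})S_{0}^{-1}=-\frac{i}{4\pi}\langle\eta,\cdot\,\rangle\,\eta\,.
\]
Applying $-\gex\SL_{0}$, which fixes $\eta$, gives \eqref{Lk}.
\end{proof}

\begin{lemma}\label{branch}
Let $r_{\circ}\ge0$, and let $\mu_{\circ}$ be a simple eigenvalue of \eqref{Robin} at
$(r,k)=(r_{\circ},0)$, with real normalized eigenfunction $e$. For $(r,k)$ near $(r_{\circ},0)$, problem
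\eqref{Robin} has exactly one eigenvalue $\mu(r,k)$ in a fixed small disc around $\mu_{\circ}$. This
eigenvalue and its eigenfunction $w(r,k)\in H^{1}(\Omega)$, normalized by $\int_{\Omega}we=1$, are
analytic, and
\begin{equation}\label{shift}
\mu(r,k)-\mu_{\circ}=\big\langle(r\Lambda_{k}-r_{\circ}\Lambda_{0})\,w(r,k),e\big\rangle\,.
\end{equation}
In particular,
\begin{equation}\label{der}
\partial_{r}\mu(r_{\circ},0)=\langle\Lambda_{0}e,e\rangle\,,\qquad
\partial_{k}\mu(r_{\circ},0)=-\frac{i\,r_{\circ}}{4\pi}\,\langle\eta,e\rangle^{2}\,.
\end{equation}
\end{lemma}
\begin{proof}
Add $\int_{\Omega}w\varphi$ to both sides of \eqref{Robin}. The left side then defines an analytic family of
operators from $H^{1}(\Omega)$ to its dual, coercive at $(r_{\circ},0)$. Its inverse $L(r,k)$ exists and is
analytic nearby, and \eqref{Robin} reads $w=(1+\mu)Lw$. As an operator in $L^{2}(\Omega)$, $L$ is compact,
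and it is self-adjoint at $(r_{\circ},0)$.

Let $\Pi(r,k)$ be the Riesz projection of $L$ for a small circle around $(1+\mu_{\circ})^{-1}$. It is
analytic, and so its rank stays equal to one. Hence $L$ has exactly one eigenvalue inside the circle. The
eigenfunction is $w=\Pi e/\int_{\Omega}e\,\Pi e$ and the eigenvalue is
$(1+\mu)^{-1}=\int_{\Omega}e\,Lw$. Both are analytic, and $w=(1+\mu)Lw$ is analytic in $H^{1}(\Omega)$ as well.

To get \eqref{shift}, test the equation for $w$ with $e$, test the equation for $e$ with $w$, and
subtract. Then \eqref{der} follows from \eqref{Lk} and $w(r_{\circ},0)=e$.
\end{proof}

We now impose \eqref{link}, that is, $k^{2}=v^{2}(\ve)\,\mu(r,k)$ with $r=\rho(\ve)$. Set
\begin{equation}\label{ms}
\begin{array}{lll}
m:=\mu\,,&s:=v(\ve)\,,&\text{if }\mu_{\circ}>0\,,\\[3pt]
m:=\langle\Lambda_{k}w,e\rangle\,,\quad&s:=v(\ve)\rho(\ve)^{1/2}\,,\quad&\text{if }r_{\circ}=\mu_{\circ}=0\,.
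\end{array}
\end{equation}
In the second line $\mu=rm$, by \eqref{shift}. In both, $m$ is analytic and the resonance condition is
\begin{equation}\label{scalar}
k^{2}=s^{2}\,m(r,k)\,.
\end{equation}
Write $m_{\circ}$, $m_{r}$, $m_{k}$ for the value and the partial derivatives of $m$ at $(r_{\circ},0)$.

\begin{lemma}\label{root}
Suppose $m_{\circ}>0$. For $(s,r)$ near $(0,r_{\circ})$, the solutions of \eqref{scalar} in a fixed small
disc around $0$ are $k=K(\pm s,r)$, where $K$ is analytic and
\begin{equation}\label{K}
K(s,r)=s\,m_{\circ}^{1/2}\Big(1+\frac{m_{r}}{2m_{\circ}}(r-r_{\circ})\Big)+\frac{m_{k}}2\,s^{2}
+O\big(|s|^{3}+|s|\,|r-r_{\circ}|^{2}\big)\,.
\end{equation}
\end{lemma}
\begin{proof}
With the principal square root, \eqref{scalar} means $k=\pm s\,m(r,k)^{1/2}$. At
$(s,r,k)=(0,r_{\circ},0)$, the function $k-s\,m(r,k)^{1/2}$ vanishes and has $k$-derivative $1$. The
implicit function theorem gives a unique small root $K$, which is analytic. Inserting the first-order Taylor
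expansion of $m^{1/2}$ in $K=s\,m(r,K)^{1/2}$ gives \eqref{K}.
\end{proof}

\section{The $\ve$-expansions}
We prove Theorem \ref{II}. In each case we take $r_{\circ}:=\rho(0)$, choose a simple eigenvalue
$\mu_{\circ}$, and find that $m_{\circ}>0$ and $s(\ve)\to0$. By Section 8,
\begin{equation}\label{kpm}
\kappa_{\pm}:=\ve^{-1}K\big(\pm s(\ve),\rho(\ve)\big)
\end{equation}
are then resonant frequencies of $A(\ve)$ for small $\ve>0$. They lie in $\CO_{-}$ by Lemma \ref{states}.

Except for the pair \eqref{zero}, the function $s$ is analytic in $\ve$, with
\[
s^{2}=s_{0}^{2}\,\ve^{2}\big(1+\tau\ve+O(\ve^{2})\big)\,,\quad s_{0}>0\,,\qquad
\rho(\ve)=r_{\circ}+r_{1}\ve+O(\ve^{2})\,.
\]
Since $K(0,r)=0$, the functions \eqref{kpm} are analytic at $\ve=0$, and \eqref{K} yields
\begin{equation}\label{master}
\kappa_{0}=s_{0}\,m_{\circ}^{1/2}\,,\qquad
\kappa_{\pm}^{(1)}=\pm\frac{\kappa_{0}}2\Big(\tau+\frac{m_{r}}{m_{\circ}}\,r_{1}\Big)+\frac{m_{k}}2\,s_{0}^{2}\,.
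\end{equation}
The formulas of Theorem \ref{II} result from inserting the values below in \eqref{master}.

\subsection{Case 1}
Here $r_{\circ}=1$. By Lemma \ref{factor}, problem \eqref{P} at $(r,k)=(1,0)$ is equivalent to
$u=\mu R_{0}1_{\Omega}^{*}1_{\Omega}u$. So \eqref{Robin} is equivalent to $w=\mu N_{0}w$, and we may take
$\mu_{\circ}=\lambda^{-1}$, $e=e_{\lambda}$. The Robin condition gives
$\Lambda_{0}e_{\lambda}=-\gin e_{\lambda}$. Taking $\varphi=1$ in \eqref{Robin} gives
$\langle\eta,e_{\lambda}\rangle=\langle\Lambda_{0}e_{\lambda},1\rangle=\lambda^{-1}\int_{\Omega}e_{\lambda}$.
By \eqref{der},
\[
m_{\circ}=\frac1\lambda\,,\qquad m_{r}=-\langle\gin e_{\lambda},e_{\lambda}\rangle\,,\qquad
m_{k}=-\frac{i}{4\pi\lambda^{2}}\Big(\int_{\Omega}e_{\lambda}\Big)^{2}.
\]
The other values are $s_{0}=v_{0}$, $\tau=v_{1}^{2}/v_{0}^{2}$ and $r_{1}=\rho_{1}$.

\subsection{Cases 2 and 3}\label{Minnaert}
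Here $r_{\circ}=0$. At $r=0$, \eqref{Robin} is the Neumann problem for every $k$. As $\Omega$ is connected,
$\mu_{\circ}=0$ is simple, and $w(0,k)=e=|\Omega|^{-1/2}$. Thus
$m(0,k)=|\Omega|^{-1}\langle\Lambda_{k}1,1\rangle$, and \eqref{Lk} gives
\[
m_{\circ}=\omega_{M}^{2}\,,\qquad m_{k}=-\frac{i}{4\pi}\,|\Omega|\,\omega_{M}^{4}\,.
\]
To find $m_{r}$, differentiate \eqref{Robin} and the normalization of $w$ with respect to $r$ at $(0,0)$.
The function $h:=|\Omega|^{1/2}\partial_{r}w(0,0)$ has mean zero and satisfies
\[
\int_{\Omega}\nabla h\cdot\nabla\varphi+\langle\eta,\varphi\rangle=\omega_{M}^{2}\int_{\Omega}\varphi
\qquad\text{for all }\varphi\in H^{1}(\Omega)\,.
\]
So it is the real function $h$ of the Introduction. The choice $\varphi=h$ gives
\[
m_{r}=|\Omega|^{-1}\langle\Lambda_{0}h,1\rangle=|\Omega|^{-1}\langle\eta,h\rangle=-\beta\,.
\]
In both cases $s_{0}=v_{0}\rho_{0}^{1/2}$ and $\tau=v_{1}^{2}/v_{0}^{2}+\rho_{1}/\rho_{0}$. In case 2,
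$r_{1}=0$ and $v_{0}=1$; in case 3, $r_{1}=\rho_{0}$.

\subsection{Case 4}
Again $r_{\circ}=0$. Take $\mu_{\circ}=\nu$ and $e=u_{\nu}$. The extension $u\in\Us_{0}$ of $u_{\nu}$ has
$J_{0}u=\nu u_{\nu}\oplus\Lambda_{0}u_{\nu}$. The trace of the identity $u=G_{0}J_{0}u$ is
$\gamma_{0}u_{\nu}=\nu\gamma_{0}N_{0}u_{\nu}+S_{0}\Lambda_{0}u_{\nu}$, which says that
$\Lambda_{0}u_{\nu}=\nu\phi_{\nu}$. By \eqref{der},
\[
m_{\circ}=\nu\,,\qquad m_{r}=\nu\,\langle\phi_{\nu},u_{\nu}\rangle\,,\qquad m_{k}=0\,.
\]
The other values are $s_{0}=v_{0}$, $\tau=v_{1}^{2}/v_{0}^{2}$ and $r_{1}=\rho_{0}$.

For the pair \eqref{zero}, take $\mu_{\circ}=0$, with $m$, $s_{0}$ and $\tau$ as in Section
\ref{Minnaert}. In the variable $t=\ve^{1/2}$, the functions
\[
s=s_{0}\,t^{3}\big(1+\tfrac12\tau t^{2}+O(t^{4})\big)\,,\qquad r=\rho_{0}t^{2}+O(t^{4})
\]
are analytic. Hence so is $\kappa_{\pm}=t^{-2}K(\pm s,r)$, and \eqref{K} gives
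\[
\kappa_{\pm}=\pm s_{0}\,\omega_{M}\,t\,\Big(1+\frac12\Big(\tau-\frac{\beta\rho_{0}}{\omega_{M}^{2}}\Big)t^{2}\Big)
+\frac{m_{k}}2\,s_{0}^{2}\,t^{4}+O(t^{5})\,,
\]
which is \eqref{zero}.

\subsection{Uniqueness}
Let $\kappa(\ve)$ be a resonant frequency as in the last assertion of Theorem \ref{II}, and define $k$, $r$,
$\mu$ by \eqref{link}. Then $k\to0$ and $r\to r_{\circ}$. In cases 1 and 4,
$\mu\to v_{0}^{-2}\lim\kappa^{2}(\ve)=\mu_{\circ}$. In cases 2 and 3, $\mu=O(\ve)$ and $\mu_{\circ}=0$. For
small $\ve$, Lemma \ref{branch} thus forces $\mu=\mu(r,k)$. So $k$ solves \eqref{scalar}, and
$k=K(\pm s,r)$ by Lemma \ref{root}. This completes the proof of Theorem \ref{II}.\qed

\begin{remark}\label{ball}
The unit ball provides an independent check. Radial solutions of \eqref{P} are multiples of
$\sin(\zeta|x|)/|x|$ inside, where $\zeta^{2}=\mu$, and of $e^{ik|x|}/|x|$ outside. They match when
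\[
1-\zeta\cot\zeta=r(1-ik)\,.
\]
Near $\zeta=0$ the left side is $\mu/3+\mu^{2}/45+O(\mu^{3})$, so
$\mu=r\big(3-3ik-\frac35r+O(|r|^{2}+|k|^{2})\big)$. This agrees with $\omega_{M}^{2}=3$, $m_{k}=-3i$ and
$\beta=3/5$. Hence $\kappa^{2}=\ve^{-2}v^{2}(\ve)\rho(\ve)(3-3ik-\frac35r+\cdots)$, which exhibits the
factor $v_{0}$ and the term in $\rho_{1}$. Near a positive root $\zeta=\nu^{1/2}$ of $\tan\zeta=\zeta$, one
finds $\mu=\nu+2r(1-ik)+O(|r|^{2})$. In case 4 this gives
$\kappa^{2}=(v_{0}^{2}+v_{1}^{2}\ve)(\nu+2\rho_{0}\ve)+O(\ve^{2})$, which confirms the sign in front of
$v_{1}^{2}$.
\end{remark}

\end{document}
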